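\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{oques}[thm]{Open question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\D}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\ee}{\mathbf e}
\newcommand{\bC}{\mathbf C}
\newcommand{\bPi}{\boldsymbol\Pi}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\var}{Var}

\begin{document}
\title[Cycle counts in nonlinear preferential attachment]{Limiting distributions of triangle and cycle counts in nonlinear preferential attachment models}
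\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the limiting behavior of the number of triangles in preferential attachment graphs whose attachment function $f$ need not be affine, under all the usual rules for placing the $m\ge2$ edges of a new vertex. A single parameter $\rho$, computed from $f$, governs a phase transition. When $\rho<1/2$, which includes every sublinear $f$, the numbers of cycles of different lengths agree with independent Poisson processes up to a bounded error. For asymptotically linear $f$ with $\rho\ge1/2$, the triangle count has almost sure non-Gaussian limits, built from the squared degrees of the oldest vertices. For $f(k)=O(k^\alpha)$ with $\alpha<1$ we also prove a large deviation principle. The affine case of our results settles a conjecture of Dey and Terlov.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}\tableofcontents

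\section{Introduction and main results}

Triangles and other short cycles measure how far a sparse network is from being a tree, and their counts are routinely compared with the predictions of random graph models. For growing networks the standard model is preferential attachment \cite{BA99}, in which a new vertex links to an old one with probability proportional to a function $f$ of its degree. The shape of $f$ decides whether the degrees have exponential, stretched exponential or power-law tails \cite{KRL00,RTV07}. The existing theory of cycle counts, however, concerns affine or constant $f$, where exact formulas are available. In this paper we ask which of its conclusions survive without those formulas.

Let $\D=\{m,m+1,\dots\}$ and write $d_v(n)$ for the degree of $v$ in $G_n$. We consider the following model.
\begin{itemize}[leftmargin=2em]
\item[] \textbf{Initial data:} an integer $m\ge2$, a function $f:\D\to(0,\infty)$, and a loopless multigraph $G_{n_0}$ on $[n_0]$ with minimum degree at least $m$.
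\item[] \textbf{Step $n\to n+1$:} vertex $n+1$ is joined to \emph{targets} $u_1,\dots,u_m\in[n]$, chosen one after another. The $i$-th target is $v$ with probability proportional to $w_i(v)$, where
\begin{equation}\label{eq:rule}
w_i(v)=f(d_v(n))\ \text{ if } v\notin\{u_1,\dots,u_{i-1}\},\qquad
0\le w_i(v)\le\max_{0\le j<m}f(d_v(n)+j)\ \text{ otherwise.}
\end{equation}
\end{itemize}
The weight of an already chosen vertex may be any function of the history that obeys \eqref{eq:rule}, as long as the weights do not all vanish. This covers the \emph{sequential} rule (degrees are updated after each edge), the \emph{instantaneous} rule (the targets are i.i.d.), and sampling \emph{without replacement}. Let $C_\ell(n)$ be the number of $\ell$-cycles in $G_n$, with parallel edges regarded as distinct, and let $T_n=C_3(n)$.

For $f(k)=k+\delta$, the mean of $T_n$ was found in \cite{BR03,EN11,GS19}. Its distribution was recently determined by Dey and Terlov.

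\begin{thm}[{\cite[Theorem 1.3]{DT26}}]\label{thm:DT}
Let $f(k)=k+\delta$ with $\delta>-m$, and use the sequential rule, started from two vertices joined by $m$ edges. If $\delta>0$, then $(T_n-\E T_n)/\sqrt{\log n}$ is asymptotically normal. If $\delta=0$, then $(T_n-\E T_n)/(\log n)^2$ converges in law, and if $\delta<0$, so does $T_n/(n^{|\delta|/(2m+\delta)}\log n)$. The last two limits are explicit series in independent Beta variables.
\end{thm}

The proof uses the P\'olya urn representation of \cite{BBCS14}, which needs both an affine $f$ and the sequential rule. Accordingly, the Gaussian limit for the instantaneous rule is left in \cite{DT26} as Conjecture 8.2, and the limit for $\delta\le0$ as Open question 8.3. Longer cycles and large deviations are the subject of Open questions 8.4 and 8.7 there. For constant $f$ the edges are independent, and Bj\"orklund, Holmgren, Janson and Lo \cite{BHJL} proved Poisson approximations for cycle counts by Stein's method. For non-affine $f$, earlier work concerns trees and degrees; see for example \cite{RTV07,OS05,BB21}. We know of no limit theorem for $T_n$ in that case, even for $f(k)=\sqrt k$.

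\subsection{Main results}
Let $\gamma=\limsup_{k\to\infty}f(k)/k$. We assume throughout that $\gamma<\infty$ and that some $\lambda>\gamma$ solves the Malthusian equation
\begin{equation}\label{eq:malthus}
\sum_{k\ge m}\ \prod_{j=m}^k\frac{f(j)}{\lambda+f(j)}=m.
\end{equation}
Such a $\lambda$ is unique. It exists whenever $f(k)=o(k)$, and whenever $f(k)=k+O(k^{1-\kappa})$ for some $\kappa>0$. Put
\[
\rho=\frac\gamma\lambda\in[0,1),\qquad p(k)=\frac{\lambda}{\lambda+f(k)}\prod_{j=m}^{k-1}\frac{f(j)}{\lambda+f(j)}\quad(k\in\D).
\]
The measure $p$ is the limiting degree distribution. For sublinear $f$ we have $\rho=0$, and for $f(k)=k+\delta$ we have $\rho=m/(2m+\delta)$.

To describe the constants, let $P_t$ be the semigroup of the birth process on $\D$ that jumps from $k$ to $k+1$ at rate $f(k)$. Let $\ee_k$ be the unit mass at $k$, and write $\la x,g\ra$ for the integral of a function $g$ against a measure $x$. Starting from $\mu_1=(m\lambda)^{-1}\sum_kf(k)p(k)\,\ee_{k+1}$, define for $r\ge1$
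\begin{equation}\label{eq:rec}
\begin{gathered}
\sigma_r=m(\ee_m\otimes\mu_r+\mu_r\otimes\ee_m)+m(m-1)\sum_{j=1}^{r-1}\mu_j\otimes\mu_{r-j},\\
\nu_r=\int_0^\infty\lambda e^{-\lambda t}\,\sigma_r(P_t\otimes P_t)\,dt,\qquad
\mu_{r+1}(k)=\frac1{m\lambda}\sum_j\nu_r(k,j)f(j).
\end{gathered}
\end{equation}
Finally, for $\ell\ge3$, set
\begin{equation}\label{eq:c}
c_\ell=\frac{m-1}{2m\lambda^2}\,\la\nu_{\ell-2},f\otimes f\ra .
\end{equation}

Our first result needs no monotonicity or regularity of $f$. We write $d_{\rm TV}$ and $d_{\rm W}$ for the total variation and Wasserstein distances.

\begin{thm}\label{thm:poisson}
Suppose $\rho<1/2$ and fix $\ell\ge3$. Then $c_3,\dots,c_\ell\in(0,\infty)$. Let $\bC_n=(C_r(n))_{3\le r\le\ell}$ and $\bPi_n=(\Pi_r(c_r\log n))_{3\le r\le\ell}$, where the $\Pi_r$ are independent Poisson processes of unit rate.
\begin{enumerate}[\upshape(i)]
\item There is a coupling under which $\bC_n-\bPi_n$ is almost surely eventually constant and
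\[
\E\sup_n|\bC_n-\bPi_n|^2<\infty .
\]
\item We have
\[
d_{\rm TV}(\bC_n,\bPi_n)\lesssim\frac1{\sqrt{\log n}},\qquad
d_{\rm W}\bigg(\frac{C_\ell(n)-\E C_\ell(n)}{\sqrt{\var C_\ell(n)}},\,\mathrm N(0,1)\bigg)\lesssim\frac1{\sqrt{\log n}}.
\]
\item If $H$ is a connected multigraph of minimum degree at least two and is not a cycle, then the expected number of copies of $H$ in $\bigcup_nG_n$ is finite.
\end{enumerate}
\end{thm}

Taking $f(k)=k+\delta$ with $\delta>0$ and the instantaneous rule, part (ii) proves \cite[Conjecture 8.2]{DT26}.

Our second result describes the critical point and the other side of the transition. Here $\gamma>0$, and we normalize $f$ so that $\gamma=1$.

\begin{thm}\label{thm:hub}
Suppose $f(k)=k+O(k^{1-\kappa})$ for some $\kappa\in(0,1)$, and $\rho\ge1/2$. For $i=1,2$ let $\beta_i=\lim_{k}k^i\prod_{j=m}^{k-1}\frac{f(j)}{i+f(j)}$. Almost surely, the limits $W_v=\lim_nd_v(n)/n^\rho$ exist and are positive, and the following holds.
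\begin{enumerate}[\upshape(i)]
\item If $\rho=1/2$, then $Z=\lim_{K\to\infty}\big(\sum_{v\le K}W_v^2-\beta_2\log K\big)$ exists, and
\[
\frac1{(\log n)^2}\bigg(T_n-\frac{(m-1)\beta_1\beta_2}{48m}(\log n)^3\bigg)\longrightarrow\frac{(m-1)\beta_1}{16m}\,(Z+b_f).
\]
The constant $b_f$ is given in \eqref{eq:bf}, and vanishes for $f(k)=k$.
\item If $\rho>1/2$, then $Z=\sum_{v\ge1}W_v^2$ is finite, and
\[
\frac{T_n}{n^{2\rho-1}\log n}\longrightarrow\frac{(m-1)\rho^3\beta_1}{m(2\rho-1)}\,Z.
\]
\end{enumerate}
In both cases $\pr(Z>x)\ge\exp(-x^{\eps+1/(2-2\rho)})$ for every $\eps>0$ and all large $x$. In particular, $Z$ is neither constant nor Gaussian.
\end{thm}

For affine $f$ and the instantaneous rule, this identifies the limit asked for in \cite[Open question 8.3]{DT26}. Section~\ref{sec:closing} shows that the law of $Z$ does depend on the rule.

Our third result concerns large deviations. Let $I(x)=x\log(x/c_3)-x+c_3$ for $x\ge0$.

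\begin{thm}\label{thm:ldp}
Suppose $\rho<1/2$.
\begin{enumerate}[\upshape(i)]
\item For every $z\in(0,1]$, the ratio $\E z^{T_n}/n^{c_3(z-1)}$ has a limit in $(0,\infty)$. For $0<x<c_3$ we have $\pr(T_n\le x\log n)=n^{-I(x)+o(1)}$.
\item If $f(k)=O(k^\alpha)$ for some $\alpha<1$, the same ratio has a limit in $(0,\infty)$ for every $z>0$, and $T_n/\log n$ satisfies the large deviation principle with speed $\log n$ and rate function $I$.
\item If $\liminf f(k)/k>0$, there is $C$ such that $\pr(T_n\ge x\log n)\ge n^{-Cx}$ for all $x\ge1$ and large $n$. Hence $I$ is not the rate function of the upper tail.
\end{enumerate}
\end{thm}

\begin{rem}[Location of the transition]
The growth of $f$ at infinity does not determine the phase. The left side of \eqref{eq:malthus} increases with each value $f(j)$, and $f(k)=k$ has $\rho=1/2$. Keep $f(k)=k$ for $k>m$ and change only $f(m)$. Then $T_n$ has order $\log n$ if $f(m)>m$, order $(\log n)^3$ if $f(m)=m$, and grows polynomially if $f(m)<m$.
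\end{rem}

\begin{rem}[Constants]
For $f\equiv1$, \eqref{eq:c} gives $c_3=m^2(m-1)$, as in \cite{BHJL}. For $f(k)=k$ we have $\beta_1=m$ and $\beta_2=m(m+1)$, which gives the constant $(m-1)m(m+1)/48$ of \cite{BR03}. For $f(k)=k+\delta$ with $\delta>0$,
\[
c_3=\frac{m^2(m-1)(m+\delta)^2(m+\delta+1)}{\delta^2(2m+\delta)}.
\]
This tends to $m^2(m-1)$ as $\delta\to\infty$. The variance constant printed in \cite[Remark 1.4]{DT26} appears to lack one factor $m+\delta$.
\end{rem}

\subsection{Our techniques}
There is no hidden environment that makes the edges independent, so we work with the graph process itself. Each cycle is charged to its youngest vertex, which closes a path in the older graph. The task is then to estimate the conditional probability of this event with an error that is summable in $n$. There are three steps.
\begin{itemize}[leftmargin=*]
\item \emph{The total weight.} The attachment probabilities have a random denominator $S_n$. On its natural time scale, the degree sequence approximately follows a linear equation, whose semigroup is conjugate to an exponentially ergodic Markov chain. This gives $S_n\approx m\lambda n$ with a polynomial error.
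\item \emph{Path counts.} Once $S_n$ is known, the numbers of paths with given end degrees satisfy a triangular system, which \eqref{eq:rec} solves. For $\rho<1/2$, a new vertex then closes an $\ell$-cycle with probability $c_\ell/n+O(n^{-1-\eps})$.
\item \emph{Quadratic statistics.} For $\rho\ge1/2$ the path counts are dominated by hubs. We follow them with two exact eigenfunctions of the birth process, and show that the non-affine part of $f$ contributes only lower order terms.
\end{itemize}
The birth process and the Malthusian equation come from the theory of trees \cite{RTV07}. We borrow rising factorial martingales from \cite{Mori05} and the moment argument in Lemma~\ref{lem:apriori} from \cite{JOR04}. Freedman's inequality was applied to clustering in an affine model in \cite{ORS18}.

\subsection{Organization}
Section~\ref{sec:prelim} contains one-step estimates and a bound on the degrees. Section~\ref{sec:weight} treats the total weight, and Section~\ref{sec:paths} the path counts. Theorems~\ref{thm:poisson} and~\ref{thm:ldp} are proved in Section~\ref{sec:poisson}, and Theorem~\ref{thm:hub} in Section~\ref{sec:hub}. Section~\ref{sec:closing} discusses the dependence on the rule and the cases we leave open.

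\section{One-step estimates and growth of the degrees}\label{sec:prelim}

\subsection{Notation}
The constants $c,C>0$ may change from line to line. Let $\cF_n$ be the history up to $G_n$, and let $\pr_n,\E_n$ be conditional on $\cF_n$. We write $\Delta X_n=X_{n+1}-X_n$ and $d_v=d_v(n)$, and set
\[
S_n=\sum_vf(d_v),\qquad D_n=\max_vd_v,\qquad N_n=\sum_v\ee_{d_v}.
\]

Events $\mathcal E_n$ hold \emph{with overwhelming probability} (w.o.p.) if $\pr(\mathcal E_n^c)\le\exp(-n^c)$ for some $c>0$ and all large $n$. We write
\begin{itemize}
\item $X_n\prec y_n$ if, for every $\eps>0$, $|X_n|\le n^\eps y_n$ w.o.p.;
\item $X_n=o_*(y_n)$ if, for some $\eps>0$, $|X_n|\le n^{-\eps}y_n$ w.o.p.
\end{itemize}
A series with terms $o_*(1/n)$ converges almost surely, and its tail is $o_*(1)$.

We use Freedman's inequality \cite{Fre75}. If a martingale $\cM$ starts at $0$, has increments bounded by $b$, and its conditional variances sum to at most $V$, then $\pr(\sup|\cM|\ge x)\le2\exp(-x^2/(2V+2bx))$. When the bounds on a step hold only on a predictable event of overwhelming probability, we multiply the step by the indicator of that event.

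The birth process has generator $Lg=f\nabla g$, where $\nabla g(k)=g(k+1)-g(k)$. For $s>0$ and $\gamma'>\gamma$ we have $L(k^s+k_0)\le s\gamma'(k^s+k_0)$ when $k_0$ is large. Therefore
\begin{equation}\label{eq:Pt}
P_tk^s\le Ce^{s\gamma't}k^s .
\end{equation}
Since $p=\int_0^\infty\lambda e^{-\lambda t}\ee_mP_t\,dt$, the measure $p$ is a probability and $\la p,k^s\ra<\infty$ when $s\rho<1$. By \eqref{eq:malthus}, $\la p,f\ra=m\lambda$.

\subsection{The law of the targets}
The graph $G_n$ has total degree $2mn+O(1)$, so at least $n/(m+1)-O(1)$ vertices have degree at most $2m$. Hence, for large $n$, the sum $S_n$ and all the total weights $\sum_vw_i(v)$ lie between $cn$ and $Cn$.

\begin{lem}\label{lem:step}
Let $\mathbf u=(u_1,\dots,u_m)$. For all $\mathbf v\in[n]^m$ we have $\pr_n(\mathbf u=\mathbf v)\le C\prod_id_{v_i}/n$, and
\begin{equation}\label{eq:tuple}
\Big|\pr_n(\mathbf u=\mathbf v)-\prod_i\frac{f(d_{v_i})}{S_n}\Big|\le C\Big(\frac{D_n}n+\ind\{\mathbf v\text{ has a repeated entry}\}\Big)\prod_i\frac{d_{v_i}}n .
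\end{equation}
If $F$ is a function of one vertex, or a function of two vertices that vanishes on the diagonal, then respectively, for $i\ne j$,
\begin{align*}
\E_nF(u_i)&=\sum_v\frac{f(d_v)}{S_n}F(v)+O\Big(\frac{D_n}{n^2}\sum_vd_v|F(v)|\Big),\\
\E_nF(u_i,u_j)&=\sum_{v,v'}\frac{f(d_v)f(d_{v'})}{S_n^2}F(v,v')+O\Big(\frac{D_n}{n^3}\sum_{v,v'}d_vd_{v'}|F(v,v')|\Big).
\end{align*}
These error terms also bound the contribution of the tuples with a repeated entry.
\end{lem}

\begin{proof}
We have $w_i(v)\le Cd_v$, and each total weight differs from $S_n$ by at most $CD_n$. This gives the first two bounds. In a tuple with a repeated entry and $F\ne0$, one of the two equal coordinates is not an argument of $F$. Summing over that coordinate gives a factor $O(D_n/n)$.
\end{proof}

\subsection{Growth of the degrees}
\begin{lem}\label{lem:deg}
Fix $\rho<a<1$ and $0<\eps<a$. There is $C$ such that the following holds for all large $t$. Given $\cF_t$, with probability at least $1-\exp(-t^{\eps/2})$,
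\[
d_v(n)\le C\big(d_v(s)+s^\eps\big)(n/s)^a\qquad\text{for all $v$ and all }n\ge s:=\max(v,t).
\]
\end{lem}

\begin{proof}
Choose $\lambda'<\lambda$ with $\gamma':=a\lambda'>\gamma$. We reveal one edge at a time. Let $\mathsf S$ be the total weight used for the next edge, and let $\tau(s,n)$ be the sum of $1/\mathsf S$ over the edges sent by the vertices $s+1,\dots,n$.

We first bound $\tau$. Let $\tilde h(k)=\sum_{i=k}^K\prod_{j=k}^i\frac{f(j)}{\lambda'+f(j)}$, which vanishes for $k>K$. Fix $K\ge2m$ so large that $\tilde h(m)\ge m$. For all $k$,
\[
f(k)\big(\nabla\tilde h(k)+1\big)\ge\lambda'\tilde h(k)\ge0,
\]
and the first inequality is an equality for $k\le K$. When vertex $n+1$ has placed $i$ edges, let $H$ be the sum of $\tilde h$ over the current degrees of the vertices in $[n]$, plus $i\tilde h(m)/m$. Then $cn\le H\le Cn$ and $H$ has bounded increments. An edge to a vertex of current degree $k$ increases $H$ by at least $\nabla\tilde h(k)+1\ge0$. Fewer than $m$ vertices have a modified weight, so the mean increment is at least $(\lambda'H-C)/\mathsf S$.

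Thus $\log H$ has increments $O(1/n)$, with conditional mean at least $\lambda'/\mathsf S-C/n^2$. Its martingale part after time $t$ stays in $[-1,1]$ with probability at least $1-2e^{-ct}$. On this event,
\begin{equation}\label{eq:clock}
\lambda'\tau(s,n)\le\log(n/s)+C\qquad\text{for all }n\ge s\ge t.
\end{equation}

Now let $x$ be the current degree of $v$ plus a constant $k_0$, chosen so that $w_i(v)\le\gamma'x$ always. The product $x(x+1)\cdots(x+r-1)$ is multiplied by $1+r/x$ when $v$ is hit. Hence $x(x+1)\cdots(x+r-1)e^{-r\gamma'\tau}$ is a supermartingale. Take $r=\lceil s^\eps\rceil$. By the maximal inequality, except with probability $2^{-r}$,
\[
d_v(n)\,e^{-\gamma'\tau(s,n)}\le2(d_v(s)+k_0+r)\qquad\text{for all }n\ge s.
\]
Sum the failure probabilities over $v$ and use \eqref{eq:clock}.
\end{proof}

Apply the lemma with $t=\lceil n^\eta\rceil$, $a=\rho+\eta$ and $\eps=\eta/2$, for arbitrarily small $\eta$. Before time $t$ all degrees are at most $Ct$. With the convention $d_v(j)=d_v(n_0)$ for $j<n_0$, we get
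\begin{equation}\label{eq:deg}
d_v(j)\prec(j/v)^\rho\qquad\text{simultaneously for all }v\le j\le n.
\end{equation}
In particular, $D_n\prec n^\rho$ and $\la N_n,k^s\ra\prec n^{\max(1,s\rho)}$.

\section{The total weight}\label{sec:weight}

\begin{prop}\label{prop:weight}
If $s\rho<1$, then $\sum_kk^s|N_n(k)-np(k)|=o_*(n)$. In particular, $S_n=m\lambda n+o_*(n)$.
\end{prop}

We may assume $s>1$. In this section $\|x\|=\sum_kk^s|x(k)|$. Define
\[
\cA g=Lg+\frac{g(m)}m\,f,\qquad h(k)=\sum_{i\ge k}\prod_{j=k}^i\frac{f(j)}{\lambda+f(j)}=\int_0^\infty e^{-\lambda t}P_tf(k)\,dt .
\]
Then $h(m)=m$ by \eqref{eq:malthus}, and $0<h(k)\le Ck$ by \eqref{eq:Pt}. Direct substitution gives $\cA h=\lambda h$ and $p\cA=\lambda p$.

We use the following result of Meyn and Tweedie \cite[Theorems 6.1 and 7.1]{MT93}. Let $Q$ generate an irreducible chain on a countable set. Suppose that $QV\le-cV+C$ for some $V\ge1$ with finite sublevel sets. Then the chain is non-explosive and has an invariant law $\pi$, and $\sum_j|e^{tQ}(k,j)-\pi(j)|V(j)\le C'e^{-c't}V(k)$.

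\begin{lem}\label{lem:erg}
There is a semigroup $M_t$ of nonnegative matrices with $\frac d{dt}M_t=\cA M_t$ such that
\[
\Big\|e^{-\lambda t}xM_t-\frac{\la x,h\ra}{\la p,h\ra}\,p\Big\|\le Ce^{-ct}\|x\|\qquad\text{for all }x.
\]
In particular, $\|xM_t\|\le Ce^{\lambda t}\|x\|$.
\end{lem}

\begin{proof}
The matrix $Q=h^{-1}(\cA-\lambda)h$ generates an irreducible chain, which jumps from $k$ to $k+1$ or to $m$. The finite measure $ph$ satisfies $(ph)Q=0$. Since $s>1$ and $s\gamma<\lambda$, for large $k$ we have
\[
\cA k^s=f(k)\big((k+1)^s-k^s+m^{s-1}\big)\le(\lambda-c)k^s .
\]
So a multiple of $V(k)=k^s/h(k)$, which tends to infinity, satisfies the drift condition. Apply the quoted result and set $M_t=e^{\lambda t}he^{tQ}h^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weight}]
Fix $s'>s$ with $s'\rho<1$. Let $0<\eta'<\eta<1/2$ be small constants, and put $K=\lceil n^\eta\rceil$ and $n_1=\lceil n^{1-\eta'}\rceil$. Let $\chi$ equal $1$ on $[m,K]$ and $0$ on $[2K,\infty)$, and be linear in between. For $n_1\le j\le n$ set $y_j=\chi N_j$ and $\tau_j=m/S_j$, which has order $1/j$.

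By Lemma~\ref{lem:step}, $\E_j\Delta N_j$ equals $\tau_jN_j\cA$ up to a measure of total variation $O(D_j/j)$. Since $f|\nabla\chi|$ is bounded, \eqref{eq:deg} gives
\[
\|\chi\cdot(N_j\cA)-y_j\cA\|\le C\sum_{k\ge K}k^sN_j(k)\prec jK^{s-s'}.
\]
Therefore
\[
y_{j+1}=y_j+\tau_jy_j\cA+\zeta_j+\Delta\cM_j,\qquad\|\zeta_j\|\prec K^{s-s'}+K^sj^{\rho-1},
\]
where $\cM$ is a martingale with $\cM_{n_1}=0$. It has at most $2K$ nonzero coordinates, each with bounded increments, so $\|\cM_j\|\prec K^{s+1}\sqrt n$.

Let $z_j=y_j-\cM_j$, so that $\|z_j\|\prec j+K^{s+1}\sqrt n$. For $x$ supported on $[m,2K+1]$ we have $\|x\cA\|\le CK\|x\|$. By Taylor's formula and Lemma~\ref{lem:erg},
\[
\|z_jM_{\tau_j}-z_j-\tau_jz_j\cA\|\le C\tau_j^2K^2\|z_j\|.
\]
Also $z_{j+1}=z_j+\tau_jz_j\cA+\tau_j\cM_j\cA+\zeta_j$. So the errors $\zeta'_j=z_{j+1}-z_jM_{\tau_j}$ satisfy
\[
\sum_{j=n_1}^{n-1}\|\zeta_j'\|\prec nK^{s-s'}+K^{s+3}(n^\rho+n^{1/2}).
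\]
Fix $\eta$ small enough that the right side is at most $n^{1-\eps_0}$ for some $\eps_0>0$. This choice does not involve $\eta'$.

The total time $\tau=\sum_{j=n_1}^{n-1}\tau_j$ lies between $c\eta'\log n$ and $C\eta'\log n$. Iterating the recursion,
\[
\|z_n-y_{n_1}M_\tau\|\le Ce^{\lambda\tau}\sum_j\|\zeta_j'\|\prec n^{1-\eps_0+C\eta'},
\]
which is $o_*(n)$ once $\eta'$ is small. Likewise $\|N_n-z_n\|=o_*(n)$.

We have $\|y_{n_1}\|\prec n_1$. Also $\la y_{n_1},h\ra\ge cn_1$, because of the vertices of degree at most $2m$. Lemma~\ref{lem:erg} now gives $y_{n_1}M_\tau=\vartheta\,(p+o_*(1))$ in norm, for a random scalar $\vartheta>0$. Hence $N_n=\vartheta\,(p+o_*(1))+o_*(n)$. Comparing total masses gives $\vartheta=n+o_*(n)$.
\end{proof}

\section{Path counts}\label{sec:paths}
In this section and the next, $\rho<1/2$. Fix $a\in(\rho,1/2)$, a number $s>1$ with $s\rho<a$, and an integer $\ell$. Paths are oriented and self-avoiding, and their edges are specified. A path $\omega$ has first vertex $\omega^-$, last vertex $\omega^+$ and length $|\omega|\ge0$. In $G_n$, define
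\begin{equation}\label{eq:R}
R(v)=\sum_{\omega:\ \omega^-=v,\ |\omega|\le\ell}d_{\omega^+}.
\end{equation}

\subsection{A priori bounds}
\begin{lem}\label{lem:apriori}
In $G_n$ we have
\begin{enumerate}[\upshape(a)]
\item $\sum_{|\omega|\le\ell}(d_{\omega^-}d_{\omega^+})^s\prec n$, and in particular $\sum_vd_vR(v)\prec n$;
\item $\max_vR(v)\prec n^a$;
\item the maximal number of paths of length at most $\ell$ between two vertices is $\prec1$, and so is the number of cycles of length between $2$ and $2\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\theta_{vj}=\theta_{jv}=v^{-\rho}j^{\rho-1}$ for $v\le j\le n$. A \emph{potential edge} $e$ is either an edge of $G_{n_0}$, or a triple $(j,i,v)$ saying that the $i$-th edge of $j$ goes to $v$. Let $\theta_e$ be the value of $\theta$ at its endpoints. Fix $\eps>0$. Let $J_e$ indicate that $e$ is present and, in the second case, that $d_v(j-1)\le n^\eps(j/v)^\rho$. By \eqref{eq:deg}, w.o.p.\ $J_e=1$ for every edge of $G_n$. Revealing the edges in order, we obtain, for every set $F$ of potential edges,
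\begin{equation}\label{eq:dom}
\E\prod_{e\in F}J_e\le\prod_{e\in F}Cn^\eps\theta_e .
\end{equation}

Consider $X=\sum_Fx_F\prod_{e\in F}J_e$ with $x_F\ge0$ and $1\le|F|\le b$. Let
\[
X^*=\max_{F_0}\sum_{F\supseteq F_0}x_F\prod_{e\in F\setminus F_0}\theta_e .
\]
Expand $X^r$ as a sum over $F_1,\dots,F_r$. Given $F_1,\dots,F_{i-1}$, there are at most $(br+1)^b$ choices for the intersection of $F_i$ with their union. So \eqref{eq:dom} gives $\E X^r\le\big((br+1)^b(Cn^\eps)^bX^*\big)^r$. Markov's inequality with $r=\lceil n^\eps\rceil$ shows that $X\le n^{3b\eps}X^*$ w.o.p. It remains to bound $X^*$ in each case.

Let $\varphi(v)=(n/v)^a$, so that $d_v^s\prec\varphi(v)$. Since $\rho<a<1-\rho$ and $\theta_{uv}\le(uv)^{-1/2}$, the matrix $\theta$ satisfies
\[
\theta\varphi\le C\varphi,\qquad(\theta^r)_{uv}\le(1+\log n)^{r-1}(uv)^{-1/2}.
\]
For (a), give each path the weight $\varphi(\omega^-)\varphi(\omega^+)$. If $F_0=\emptyset$, the sum is at most $C\sum_v\varphi(v)^2\le Cn$. This bound also covers the paths of length zero. If $F_0\neq\emptyset$, there are boundedly many ways to position and orient the edges of $F_0$ along the path. They cut it into two end segments, each contributing at most $Cn^a$, and inner segments, each contributing at most a power of $\log n$. Since $2a<1$, we get $X^*\le Cn$.

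For (b), fix $v$ and use the weight $\varphi(\omega^+)$. There is one free end segment, so $X^*\prec n^a$. For (c) there is no free end segment, and the trace of $\theta^r$ is at most $(1+\log n)^r$, so $X^*\prec1$. A union bound over the fixed vertices completes the proof.
\end{proof}

\subsection{Law of large numbers}
For $r\ge1$, let $X_n^r=\sum_{|\omega|=r}\ee_{d_{\omega^-}}\otimes\ee_{d_{\omega^+}}$. Write $L_2=L\otimes\mathrm{Id}+\mathrm{Id}\otimes L$. By \eqref{eq:rec},
\begin{equation}\label{eq:stat}
\nu_r=\lambda^{-1}\nu_rL_2+\sigma_r .
\end{equation}
Since $(1+s)\rho<1$, we have $\la\mu_1,k^s\ra<\infty$. Since $2s\gamma<\lambda$, induction and \eqref{eq:Pt} give $\la\mu_r,k^s\ra<\infty$ and $\la\nu_r,k^s\otimes k^s\ra<\infty$ for all $r$. None of these measures vanishes, so $0<c_r<\infty$ for all $r\ge3$.

\begin{prop}\label{prop:paths}
For $1\le r\le\ell$ we have $\sum_{j,k}jk\,|X_n^r(j,k)-n\nu_r(j,k)|=o_*(n)$.
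\end{prop}

\begin{proof}
We use induction on $r$. Here $\|\cdot\|$ is the total variation norm.

\emph{Step 1: the increment.} For a vertex $v$, put $Y_1(v)=\ee_{d_v+1}$. For $j\ge2$, put $Y_j(v)=\sum\ee_{d_{\omega^+}}$, where the sum is over the paths of length $j-1$ from $v$. Let $\Gamma(v)$ be the change in $X_n^r$ when the degree of $v$ is raised by one and the set of paths is kept fixed. Then $\sum_vf(d_v)\Gamma(v)=X_n^rL_2$.

Call the targets \emph{scattered} if their mutual distances in $G_n$ exceed $\ell$. For scattered targets, $\Delta X^r_n$ equals
\begin{equation}\label{eq:incr}
\sum_i\Gamma(u_i)+\sum_i\big(\ee_m\otimes Y_r(u_i)+Y_r(u_i)\otimes\ee_m\big)+\sum_{i\ne i'}\sum_{j=1}^{r-1}Y_j(u_i)\otimes Y_{r-j}(u_{i'}).
\end{equation}
The three sums account for the old paths, the paths with an end at $n+1$, and the paths with $n+1$ in their interior. For arbitrary targets, both $\Delta X_n^r$ and \eqref{eq:incr} have norm at most $C\max_{i\ne i'}R(u_i)R(u_{i'})\le C\prod_iR(u_i)$. By Lemmas~\ref{lem:step} and~\ref{lem:apriori},
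\begin{equation}\label{eq:size}
\max_{\mathbf u}\|\Delta X_n^r\|\prec n^{2a},\qquad\E_n\|\Delta X_n^r\|\prec1.
\end{equation}

\emph{Step 2: the drift.} For any $v$, the sum of $d_{v'}R(v')$ over the vertices $v'$ within distance $\ell$ of $v$ is at most $(\max R)^2$. Hence
\[
\sum_{\mathbf v\text{ not scattered}}\ \prod_i\frac{d_{v_i}R(v_i)}n\le C\,\frac{(\max R)^2}n\Big(\sum_v\frac{d_vR(v)}n\Big)^{m-1}\prec n^{2a-1}.
\]
Together with \eqref{eq:tuple}, this shows that $\E_n\Delta X_n^r$ is within $o_*(1)$ of the mean of \eqref{eq:incr} for i.i.d.\ targets with law $f(d_v)/S_n$.

For such a target, the mean of $Y_j$ is $\mu_j+o_*(1)$ for $j\le r$. This follows from Proposition~\ref{prop:weight} and, when $j\ge2$, from the induction hypothesis for length $j-1$. Also $\|X_n^rL_2\|\prec n$. We conclude that
\[
\E_n\Delta X_n^r=\frac1{\lambda n}X_n^rL_2+\sigma_r+o_*(1).
\]

\emph{Step 3: solving the recursion.} By \eqref{eq:stat}, the error $x_j=X_j^r-j\nu_r$ satisfies, coordinate by coordinate,
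\[
x_{j+1}=x_j\Big(\mathrm{Id}+\frac{L_2}{\lambda j}\Big)+\zeta_j+\Delta\cM_j,\qquad\|\zeta_j\|=o_*(1),
\]
where $\Delta\cM_j=\Delta X_j^r-\E_j\Delta X_j^r$. Let $K=\lceil n^\eta\rceil$ with $\eta$ small. Degrees only increase, so the recursion restricts to the box $[m,K]^2$. On this box the matrices $\mathrm{Id}+L_2/(\lambda j)$ are deterministic, and they are substochastic for $j\ge\sqrt n$.

Iterate from $j=\lceil\sqrt n\rceil$ to $n$. The initial condition contributes $\prec\sqrt n$ in norm. The $\zeta_j$ contribute at most $n^{1-\eps_0}$ w.o.p., where $\eps_0>0$ does not depend on $\eta$. Each coordinate of the remaining term is the final value of a martingale. By \eqref{eq:size}, its increments and their conditional variances are $\prec n^{2a}$. By Freedman's inequality it is $\prec n^{1/2+a}$.

Outside the box we use Lemma~\ref{lem:apriori}(a) and the moment bound on $\nu_r$. Altogether,
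\[
\sum_{j,k}jk\,|x_n(j,k)|\prec K^2\big(n^{1/2}+n^{1-\eps_0}+K^2n^{1/2+a}\big)+nK^{1-s},
\]
which is $o_*(n)$ for small $\eta$.
\end{proof}

\section{Poisson approximation and large deviations for $\rho<1/2$}\label{sec:poisson}
Let $\Sigma_n=|\Delta\bC_n|$ be the number of cycles of lengths $3,\dots,\ell$ created by vertex $n+1$. Here and below $|\cdot|$ is the $\ell^1$ norm.

\begin{lem}\label{lem:rate}
For $3\le r\le\ell$,
\[
\E_n\Delta C_r(n)=c_r/n+o_*(1/n),\qquad\E_n\big[\Sigma_n^2\,\ind\{\Sigma_n\ge2\}\big]=o_*(1/n).
\]
\end{lem}

\begin{proof}
The increment $\Delta C_r(n)$ is the sum, over $i<j$, of the number of paths of length $r-2$ from $u_i$ to $u_j$ in $G_n$. By Lemmas~\ref{lem:step} and~\ref{lem:apriori},
\[
\E_n\Delta C_r(n)=\binom m2\frac{\la X_n^{r-2},f\otimes f\ra}{S_n^2}+o_*(1/n).
\]
Propositions~\ref{prop:weight} and~\ref{prop:paths} give the first claim.

By Lemma~\ref{lem:apriori}(c), $\max_{\mathbf u}\Sigma_n\prec1$. So it suffices to show that $\pr_n(\Sigma_n\ge2)=o_*(1/n)$. There are two ways to create two cycles.

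First, two different pairs of indices may each have their targets within distance $\ell$. The second pair contains an index outside the first. Summing over that target first, the probability is at most
\[
C\,\frac{\max R}n\cdot\frac1{n^2}\sum_vd_vR(v)\prec n^{a-2}.
\]

Second, one pair of targets may be joined by two different paths. The union of these paths contains a cycle of length between $2$ and $2\ell$, and any vertex $v$ of that cycle is within distance $\ell$ of both targets. There are $\prec1$ candidates for $v$, and each contributes at most $C(R(v)/n)^2\prec n^{2a-2}$. Since $a<1/2$, both bounds are $o_*(1/n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
(i) By Lemma~\ref{lem:rate}, there are $\eps>0$ and events $\cG_n\in\cF_n$ of overwhelming probability on which both error terms in that lemma are at most $n^{-1-\eps}$. On $\cG_n$, the conditional law of $\Delta\bC_n$ is within $O(n^{-1-\eps})$ in total variation of the law of $\Delta\bPi_n$.

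At each step, couple these two laws maximally given the past. The conditional law of the Poisson vector never depends on the past. So these vectors are independent, and they can be realized as increments of the processes $\Pi_r$.

Let $\xi_n=|\Delta\bC_n-\Delta\bPi_n|$. On $\cG_n$ we have $\E_n\xi_n\le\E_n\xi_n^2\le Cn^{-1-\eps}$. Thus $\sum_n\xi_n\ind_{\cG_n}$ is a bounded compensator plus an $L^2$-bounded martingale. Since $\Sigma_n\le Cn^\ell$, we also have $\|\xi_n\ind_{\cG_n^c}\|_2\le Cn^\ell\,\pr(\cG_n^c)^{1/2}$, which is summable. Hence $\sum_n\xi_n\in L^2$. As the $\xi_n$ are integers, this proves (i). It also shows that $\E\xi_n\le Cn^{-1-\eps}$.

(ii) For a set $A$, put $F_j(x)=\pr(x+\bPi_n-\bPi_j\in A)$. Shifting a Poisson variable of mean $y$ by one changes its law by at most $C(1+y)^{-1/2}$ in total variation. So $F_j$ is Lipschitz with constant $C(1+\log(n/j))^{-1/2}$. Moreover $F_j(\bC_j)=\E_jF_{j+1}(\bC_j+\Delta\bPi_j)$. Telescoping gives
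\[
|\pr(\bC_n\in A)-F_{n_0}(\bC_{n_0})|\le C\sum_{j=n_0}^{n-1}\frac{j^{-1-\eps}}{\sqrt{1+\log(n/(j+1))}}\lesssim\frac1{\sqrt{\log n}}.
\]
The Lipschitz bound also shows that $F_{n_0}(\bC_{n_0})$ is within $O(1/\sqrt{\log n})$ of $\E F_{n_0}(\bPi_{n_0})=\pr(\bPi_n\in A)$. This proves the first estimate.

By (i), $C_\ell(n)$ has mean $c_\ell\log n+O(1)$ and standard deviation $\sqrt{c_\ell\log n}+O(1)$. So the standardized versions of $C_\ell(n)$ and $\Pi_\ell(c_\ell\log n)$ differ by $O(1/\sqrt{\log n})$ in $L^2$. The second estimate follows from the normal approximation of the Poisson law.

(iii) Consider a potential copy of $H$ whose youngest vertex is $n$. It has a vertex $w$ of degree at least three, joined to $n$ by a path. For $u\le v$ we have $\theta_{uv}=(uv)^{-1/2}(u/v)^{1/2-\rho}$. Hence
\[
\prod_e\theta_e\le w^{-1/2}(w/n)^{1/2-\rho}\prod_vv^{-1}\le n^{\rho-1/2}\prod_vv^{-1},
\]
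where $e$ and $v$ range over the edges and vertices of the copy. By \eqref{eq:dom}, the expected number of such copies is at most $n^{\rho-3/2+o(1)}$. The exceptional event in \eqref{eq:deg} contributes only $n^C\exp(-n^c)$. The bound is summable in $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ldp}]
Let $\Psi_n(z)=\E z^{T_n}$. Edge multiplicities are bounded, so $T_n$ has bounded increments. Lemma~\ref{lem:rate} and the Cauchy--Schwarz inequality give
\[
\Psi_{n+1}(z)=\Psi_n(z)\Big(1+\frac{c_3(z-1)}n+O(n^{-1-\eps})\Big)+O\Big(\sqrt{\Psi_n(z^2)\,\pr(\cG_n^c)}\Big).
\]
By Jensen's inequality, $\Psi_n(z)\ge z^{\E T_n}\ge n^{-C}$. Suppose that
\begin{equation}\label{eq:crude}
\Psi_n(z^2)\le\exp\big((\log n)^C\big).
\end{equation}
Then the last term can be absorbed into the relative error, and $\Psi_n(z)/n^{c_3(z-1)}$ has a positive finite limit.

For $z\le1$, \eqref{eq:crude} is trivial. The lower tail then follows from Chernoff's bound and exponential tilting, as in the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}. This proves (i).

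For (ii), by the same theorem, it suffices to prove \eqref{eq:crude} for all $z>1$. Now $w_i(v)\le Cd_v^\alpha$, where we may take $\alpha>0$. Each vertex has boundedly many older neighbors, so
\[
\pr_j(\Delta T_j>0)\le\frac C{j^2}\sum_{u\sim v}d_u^\alpha d_v^\alpha\le\frac{CD_j^\alpha}j .
\]
Hence $z^{4T_n}\exp(-C\sum_{j<n}D_j^\alpha/j)$ is a supermartingale for a suitable $C=C(z)$. By Cauchy--Schwarz,
\[
\Psi_n(z^2)^2\le C\,\E\exp(CD_n^\alpha\log n).
\]
While a vertex has degree below $x$, the probabilities that it is hit up to time $n$ sum to at most $Cx^\alpha\log n$. Chernoff's bound gives $\pr(D_n\ge x)\le ne^{-x/2}$ for $x\ge(\log n)^{2/(1-\alpha)}$ and large $n$. This implies \eqref{eq:crude}.

For (iii), fix an edge $uv$ of $G_{n_0}$. Require each of the first $\lceil x\log n\rceil$ new vertices to send its first two edges to $u$ and $v$. Then $u$ and $v$ have degrees proportional to the current size of the graph, so each step has probability at least $c$. Each step also creates a triangle. Since $I(x)/x\to\infty$, the claim follows.
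\end{proof}

\section{Almost sure convergence for $\rho\ge1/2$}\label{sec:hub}
We now work under the assumptions of Theorem~\ref{thm:hub}, so that $\rho=1/\lambda$ and $ck\le f(k)\le Ck$. For $i=1,2$ define
\[
\phi_i(k)=\beta_i\prod_{j=m}^{k-1}\Big(1+\frac i{f(j)}\Big).
\]
Then $L\phi_i=i\phi_i$. Since $\log(1+i/f(j))=i\log(1+1/j)+O(j^{-1-\kappa})$, we have $\beta_i\in(0,\infty)$ and $\phi_i(k)=k^i(1+O(k^{-\kappa}))$. By Proposition~\ref{prop:weight}, $m/S_n=\rho/n+o_*(1/n)$.

\begin{lem}\label{lem:mart}
Let $b>0$, and let $X_n,Y_n$ be adapted. Suppose that $X_n\prec n^b$, $\max_{\mathbf u}|\Delta X_n|=o_*(n^b)$, $\E_n|\Delta X_n|\prec n^{b-1}$, and
\[
\E_n\Delta X_n=\frac{bX_n+Y_n}n+o_*(n^{b-1}).
\]
Then, for some finite random variable $\Xi$,
\[
\frac{X_n}{n^b}=\Xi+\sum_{j=n_0}^{n-1}\frac{Y_j}{j^{b+1}}+o_*(1).
\]
\end{lem}

\begin{proof}
We have
\[
\Delta(X_j/j^b)=Y_j/j^{b+1}+j^{-b}(\Delta X_j-\E_j\Delta X_j)+o_*(1/j).
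\]
For some $\eps>0$, on an $\cF_j$-measurable event of overwhelming probability, the middle term is at most $j^{-\eps}$ in absolute value and has conditional variance at most $j^{-1-\eps/2}$. So its series converges almost surely. By Freedman's inequality, the tail of the series is $o_*(1)$.
\end{proof}

\subsection{Squared degrees}
By Lemma~\ref{lem:step} and \eqref{eq:deg}, Lemma~\ref{lem:mart} applies to $X_n=\phi_1(d_v(n))$ with $b=\rho$ and $Y_n=0$. So $W_v$ exists.

Next let $A_n=\la N_n,\phi_2\ra$. Its increments are at most $CD_n$, with conditional mean at most $CA_n/n$. Lemma~\ref{lem:step} gives
\[
\E_n\Delta A_n=2\rho A_n/n+\beta_2+o_*(n^{2\rho-1}).
\]
By Lemma~\ref{lem:mart} with $b=2\rho$, there is a finite random variable $Z$ such that
\begin{equation}\label{eq:A}
A_n/n^{2\rho}=Z+\beta_2\ind\{\rho=1/2\}\log n+o_*(1).
\end{equation}

The same calculation applies to $\sum_{v\le K}\phi_2(d_v(n))$ for $n\ge K$. There is now no source term $\beta_2$, and all bounds are uniform in $K$. This sum equals $A_K$ at time $K$. Letting $n\to\infty$, we obtain
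\begin{equation}\label{eq:Z}
\sum_{v\le K}W_v^2=A_K/K^{2\rho}+o_*(1)=Z+\beta_2\ind\{\rho=1/2\}\log K+o_*(1),
\end{equation}
where $o_*$ refers to $K\to\infty$. So $Z$ is the variable in Theorem~\ref{thm:hub}.

Put $a_n=n^{2\rho}$ if $\rho>1/2$, and $a_n=n\log n$ if $\rho=1/2$. Then $A_n=O(a_n)$ almost surely. Any function $q(k)=O(k^{2-\kappa})$ satisfies
\begin{equation}\label{eq:lower}
\la N_n,q\ra=\begin{cases}o_*(n^{2\rho})&\text{if }\rho>1/2,\\ n\la p,q\ra+o_*(n)&\text{if }\rho=1/2,\end{cases}
\end{equation}
by \eqref{eq:deg} and Proposition~\ref{prop:weight}, respectively.

\subsection{Sums over edges}
For functions $g,g'$ on $\D$, let $B_n(g,g')=\sum g(d_u)g'(d_v)$, where the sum is over the oriented edges $(u,v)$ of $G_n$. Write $g_+(k)=g(k+1)$.

\begin{lem}\label{lem:edge}
If $g$ and $g'$ are Lipschitz, then $X_n=B_n(g,g')$ satisfies the hypotheses of Lemma~\ref{lem:mart} with $b=2\rho$ and
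\[
Y_n=\rho\Big(B_n(Lg-g,g')+B_n(g,Lg'-g')+g(m)\la N_n,fg'_+\ra+g'(m)\la N_n,fg_+\ra\Big).
\]
\end{lem}

\begin{proof}
Let $R(v)=d_v+\sum_{u\sim v}d_u$, with neighbors counted with multiplicity. By \eqref{eq:deg}, the vertex $v$ has $\prec(2^i/v)^\rho$ younger neighbors in $(2^i,2^{i+1}]$, and each has degree $\prec(n/2^i)^\rho$. So the degrees of its younger neighbors sum to $\prec(n/v)^\rho$. It has boundedly many older neighbors. Charging each edge to its older endpoint in the second bound, we get
\begin{equation}\label{eq:Rhub}
\max_vR(v)\prec n^\rho,\qquad\sum_vd_vR(v)\prec\sum_v(n/v)^{2\rho}\prec n^{2\rho}.
\end{equation}
We always have $|\Delta X_n|\le C\sum_iR(u_i)$. This gives the three size conditions of Lemma~\ref{lem:mart}.

If the targets are distinct, then $\Delta X_n$ is the sum over $u\in\{u_1,\dots,u_m\}$ of
\[
\nabla g(d_u)\sum_{v\sim u}g'(d_v)+\nabla g'(d_u)\sum_{v\sim u}g(d_v)+g(m)g'(d_u+1)+g'(m)g(d_u+1),
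\]
up to a bounded correction when two targets are adjacent. That event has conditional probability $\prec n^{2\rho-2}$. Now take expectations using Lemma~\ref{lem:step}. By \eqref{eq:Rhub}, its error terms are $o_*(n^{2\rho-1})$, and so is the error from replacing $m/S_n$ by $\rho/n$.
\end{proof}

The next lemma controls the remainder $\tilde f=f-\phi_1=O(k^{1-\kappa})$. Fix $k_0$ so large that $g_*(k)=k^{1-\kappa}+k_0$ satisfies $Lg_*\le(1-\kappa/2)g_*$. Then $P_tg_*\le e^{(1-\kappa/2)t}g_*$. Hence
\[
\tilde g=\int_0^\infty e^{-t}P_t\tilde f\,dt
\]
is well defined, with $|\tilde g|\le Cg_*$ and $L\tilde g=\tilde g-\tilde f$. The last identity shows that $\tilde g$ is Lipschitz. Also put $q=f\,(\phi_1)_+-\phi_2=O(k^{2-\kappa})$. When $\rho=1/2$, define
\begin{equation}\label{eq:bf}
b_f=\la p,q\ra+2\tilde g(m)\beta_2/\beta_1 .
\end{equation}
For $f(k)=k$, both $\tilde f$ and $q$ vanish.

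\begin{lem}\label{lem:rem}
Almost surely, $B_n(\phi_1,\tilde f)=O(a_n)$ and $B_n(\tilde f,\tilde f)=o(a_n)$. If $\rho=1/2$, then also
\[
\sum_{j<n}\frac{B_j(\phi_1,\tilde f)}{j^2}=\tfrac12\,\tilde g(m)\beta_2(\log n)^2+O(\log n).
\]
\end{lem}

\begin{proof}
Apply Lemmas~\ref{lem:mart} and~\ref{lem:edge} to $X_n=B_n(\phi_1,g_*)\ge0$. Here $Y_n\le-cX_n+CA_n$. The sum $x_n=\sum_{j<n}Y_j/j^{2\rho+1}$ equals $X_n/n^{2\rho}+O(1)$. Therefore
\[
n\,\Delta x_n\le-cx_n+O(a_n/n^{2\rho}).
\]
Since $a_n/n^{2\rho}$ is nondecreasing, induction gives $x_n\le O(a_n/n^{2\rho})$. Thus $B_n(\phi_1,g_*)=O(a_n)$, which implies the first claim.

For each $\eps>0$ we have $|\tilde f|\le\eps\phi_1+C_\eps$. So
\[
|B_n(\tilde f,\tilde f)|\le C\eps B_n(\phi_1,g_*)+C'_\eps\la N_n,kg_*\ra .
\]
The last term is $o(a_n)$ by \eqref{eq:lower}. This proves the second claim.

For $\rho=1/2$, apply the two lemmas to $B_n(\phi_1,\tilde g)$, which is $O(n\log n)$. By \eqref{eq:A} and \eqref{eq:lower},
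\[
2Y_j=-B_j(\phi_1,\tilde f)+\tilde g(m)\beta_2\,j\log j+O(j).
\]
Since $\sum_{j<n}Y_j/j^2=O(\log n)$, the third claim follows.
\end{proof}

\begin{proof}[Proof of the limits in Theorem~\ref{thm:hub}]
For $X_n=B_n(\phi_1,\phi_1)$, Lemma~\ref{lem:edge} gives $Y_n=2\rho\beta_1(A_n+\la N_n,q\ra)$. By Lemma~\ref{lem:mart}, \eqref{eq:A} and \eqref{eq:lower}, almost surely
\begin{equation}\label{eq:B}
\frac{B_n(\phi_1,\phi_1)}{n^{2\rho}}=O(1)+\begin{cases}2\rho\beta_1Z\log n&\text{if }\rho>1/2,\\[2pt] \frac12\beta_1\beta_2(\log n)^2+\beta_1(Z+\la p,q\ra)\log n&\text{if }\rho=1/2.\end{cases}
\end{equation}
The increment $\Delta T_n$ is the sum, over $i<j$, of the number of edges between $u_i$ and $u_j$. By Lemma~\ref{lem:step} and \eqref{eq:Rhub},
\[
\E_n\Delta T_n=\frac{(m-1)\rho^2}{2m}\cdot\frac{B_n(\phi_1,\phi_1)+2B_n(\phi_1,\tilde f)+B_n(\tilde f,\tilde f)}{n^2}+o_*(n^{2\rho-2}).
\]
Let $\Lambda_n=\sum_{j<n}\E_j\Delta T_j$, and insert \eqref{eq:B} and Lemma~\ref{lem:rem}. For $\rho>1/2$ we obtain
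\[
\Lambda_n=\Big(\frac{(m-1)\rho^3\beta_1}{m(2\rho-1)}\,Z+o(1)\Big)n^{2\rho-1}\log n .
\]
For $\rho=1/2$ we obtain
\[
\Lambda_n=\frac{m-1}{8m}\Big(\frac{\beta_1\beta_2}6(\log n)^3+\frac{\beta_1}2(Z+b_f)(\log n)^2\Big)+o\big((\log n)^2\big).
\]
The increments of $T_n$ are nonnegative and bounded, so the martingale $T_n-\Lambda_n$ has predictable variation $O(\Lambda_n)$. By the strong law for martingales, $T_n-\Lambda_n=O(1+\Lambda_n^{3/5})$ almost surely. This is negligible in both cases.
\end{proof}

\subsection{Non-degeneracy}
\begin{proof}[Proof of the remaining claims of Theorem~\ref{thm:hub}]
Let $X_n=\phi_1(d_v(n))$ and $\eta_n=\E_n\Delta X_n/X_n$. Lemma~\ref{lem:step} gives $\eta_n=m/S_n+O(D_n/n^2)$. Considering the first edge alone gives $\eta_n\ge1/S_n\ge c/n$.

For $n\ge t$, the process $\cM_n=X_n/\prod_{j=t}^{n-1}(1+\eta_j)$ is a martingale, and
\[
\E_n(\Delta\cM_n)^2\le C\cM_n\,t^cn^{-1-c}.
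\]
So $\cM_\infty$ has conditional variance at most $CX_t$, and
\begin{equation}\label{eq:pos}
\pr_t(\cM_\infty<X_t/2)\le C/X_t .
\end{equation}
Since $\eta_n=\rho/n+o_*(1/n)$, the ratio $\prod_{j<n}(1+\eta_j)/n^\rho$ has a positive limit. By the conditional Borel--Cantelli lemma, $X_t\to\infty$ almost surely. Letting $t\to\infty$ in \eqref{eq:pos} shows that $W_v>0$ almost surely.

For the tail bound, fix $b\in(\rho,1)$ and a large $t$. Any prescribed tuple of distinct targets has probability at least $(c/n)^m$ at step $n$. After a bounded number of steps, let every vertex up to $t$ join its $m$ predecessors, except that the last $\lfloor t^b\rfloor$ of them replace one target by vertex $1$. This event has probability at least $t^{-Ct}$, and on it both $d_1(t)$ and $D_t$ have order $t^b$. Condition on it.

By Lemma~\ref{lem:deg}, with probability $1-o(1)$ we have $D_n\le Ct^b(n/t)^a$ for all $n\ge t$, where $a<1$. Hence $\sum_{n\ge t}D_n/n^2=o(1)$.

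The function $h$ of Section~\ref{sec:weight} is Lipschitz, because $\nabla h=\lambda h/f-1$. So $H_n=\la N_n,h\ra$ has bounded increments, and $cn\le H_n\le Cn$. Since $\cA h=\lambda h$, the increments of $\log H_n$ have conditional mean $m\lambda/S_n+O(D_n/n^2)$. They are $O(1/n)$, so with probability $1-o(1)$ their martingale part stays bounded by $1$. On these events,
\[
\sum_{j=t}^{n-1}\eta_j=\rho\log(n/t)+O(1)\qquad\text{uniformly in }n\ge t.
\]
Together with \eqref{eq:pos} for $v=1$, this gives $W_1\ge ct^{b-\rho}$ with conditional probability at least $1/2$.

Finally, apply \eqref{eq:Z} with $K$ a large power of $t$. It gives $Z\ge W_1^2-C\log t$, except with probability $e^{-t^2}$. Hence $\pr(Z>ct^{2(b-\rho)})\ge t^{-Ct}$. Taking $b$ close to $1$ proves the tail bound. For $\rho=1/2$, this tail is heavier than any Gaussian tail. For $\rho>1/2$, the variable $Z$ is positive and unbounded.
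\end{proof}

\section{Closing remarks}\label{sec:closing}

\subsection{Dependence on the rule}
None of the constants in our theorems depends on the rule or on the initial graph. The law of $Z$ does depend on the rule, although the simulations in \cite[Section 8.2]{DT26} showed no clear difference.

To see this, take $f(k)=k+\delta$ with $\delta<0$, so that $S=S_n$ is deterministic. Let $x=d_v(n)+\delta$, and let $x'$ be its value one step later. Under the sequential and instantaneous rules, respectively, $\E_n\,x'(x'+1)$ equals
\[
x(x+1)\Big(1+\frac{2m}S\Big)+m(m-1)\frac{x(x+1)}{S(S+1)}\qquad\text{and}\qquad x(x+1)\Big(1+\frac{2m}S\Big)+m(m-1)\frac{x^2}{S^2}.
\]
The first expression is strictly larger, because $x<S$. Under both rules, the mean of $x(x+1)(x+2)$ grows by a factor at most $1+3\rho/n+O(n^{-2})$ per step. So $d_v(n)/n^\rho$ is bounded in $L^3$, and its second moment converges to $\E W_v^2=O(v^{-2\rho})$. It follows that $\E Z$ is finite and, for the same initial graph, strictly larger under the sequential rule.

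\subsection{Open questions}
Our results cover every sublinear $f$ and every $f(k)=k+O(k^{1-\kappa})$. They do not cover superlinear $f$. When $\rho\ge1/2$, they concern triangles only and come without a rate of convergence.

\begin{oques}
For non-affine $f$ with $\rho>1/2$ and $\ell\ge4$, find the limit of $C_\ell(n)$. In line with \cite[Open question 8.4]{DT26}, we expect a multiple of the elementary symmetric function of degree $\lfloor\ell/2\rfloor$ in the variables $W_v^2$.
\end{oques}

\begin{oques}
Describe $T_n$ when $\rho\ge1/2$ and $f(k)/k$ converges only logarithmically, and when \eqref{eq:malthus} has no solution $\lambda>\gamma$.
\end{oques}

\end{document}
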